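\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\title{Optimal Markovian coupling for jump diffusions on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a Markovian coupling of two copies of a one-dimensional jump diffusion which minimizes every concave transport cost at every time, among all immersion couplings. The jump kernel has to satisfy a unimodality condition, but it may depend on the state and have infinite activity. The drift and the diffusion coefficient are arbitrary locally Lipschitz functions. The coupling reflects the Brownian parts and pairs the jumps by McCann's anti-monotonic rearrangement. It is unique, and it has a stronger property: for each interval and each time, it maximizes the probability that both copies lie in that interval. If two-point initial laws are admitted, then unimodality is also necessary for this property. This extends a theorem of Kendall, Majka and Mijatovi\'c on finite activity L\'evy processes.
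\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is concerned with couplings of two copies of a real-valued jump diffusion, with drift $b$, diffusion coefficient $\sigma$ and state-dependent jump kernel $\nu$. We show that if $\nu$ is unimodal (Definition~\ref{def:unimodal}) then, from any two starting points, there is a unique Markovian coupling $(X,Y)$ which maximizes
\[
\Pp[X_t\in I,\ Y_t\in I]\qquad\text{simultaneously for all intervals $I$ and all times $t$,}
\]
among all couplings that do not look into the future. Consequently it minimizes $\E[\phi(|X_t-Y_t|)]$ for every concave non-decreasing $\phi$, and its meeting time is stochastically smallest. The coupling is explicit: the Brownian parts are reflected, and the jumps are paired by anti-monotonic rearrangement (AMR). The unimodality condition involves neither $b$ nor $\sigma$. In particular the result covers every non-explosive equation
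\begin{equation}\label{eq:additive}
\dd X_t=b(X_t)\dd t+\sigma(X_t)\dd W_t+\dd L_t
\end{equation}
with locally Lipschitz coefficients, where the L\'evy process $L$ has a L\'evy density which is unimodal at $0$. No symmetry, moment or finite activity assumption is made on $L$. We also prove a converse, which shows that the condition on $\nu$ cannot be relaxed.

The static problem, for two probability measures on the line and a concave cost, was solved by McCann \cite{McCann}. Rogers \cite{Rogers} found the optimal coupling of random walks with unimodal steps. Kendall, Majka and Mijatovi\'c \cite{KMM} identified Rogers' coupling with AMR and carried it to continuous time by a uniformization argument. Their main theorem states that AMR minimizes all concave costs, among immersion couplings, for a compound Poisson process with strictly unimodal jump density. This is the case of \eqref{eq:additive} in which $b=\sigma=0$ and $L$ is compound Poisson.

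In applications, concave costs are mostly used for equations with non-linear drift. There the reflection coupling of Lindvall and Rogers \cite{LR} and its analogues for jumps yield contraction rates \cite{Eberle,Majka} and regularity estimates \cite{LSW}. Chen \cite{Chen} proved that reflection is optimal for concave costs at the level of generators, that is, over an infinitesimal time. Optimality over a finite time is a stronger demand. It holds when the coupling is maximal, as for Brownian motion \cite{HS} (see \cite{Bottcher} for jump processes), but Markovian maximal couplings are rare \cite{BK}. For a process with non-unimodal jumps, Connor and Merli \cite{CM} show that the best strategy can depend on the jump rate in a delicate way. For convex costs, synchronous coupling is optimal for scalar diffusions \cite{BKR}, and the quadratic problem for L\'evy processes is solved in \cite{KL,LO}. Lim and Ooi \cite{LO} point to state-dependent characteristics as a direction for further work, and to the well-posedness of the coupling generator as an obstacle.

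The arguments of \cite{Rogers,KMM} rest on the fact that the optimal cost is again a concave function of the distance. Once translation invariance is lost, the optimal cost is not a function of the distance at all. We therefore enlarge the class of costs, to mixtures of the functions $|\one_I(x)-\one_I(y)|$ with $I$ an interval. This class contains the concave costs. It is preserved by the dynamic programming step for any one-dimensional diffusion, and for any suitably unimodal jump kernel.

Section~\ref{sec:chains} develops this idea for Markov chains (Theorem~\ref{thm:chain}). Section~\ref{sec:jd} approximates a jump diffusion by processes to which the discrete result applies, using the uniformization of \cite{KMM} and a randomly shifted lattice. Discretizing so as to preserve an order structure is also the strategy of \cite{BKR}. We then identify the limit and prove pathwise uniqueness for its equation, which gives the main result, Theorem~\ref{thm:main}. Section~\ref{sec:necessity} contains the converse (Theorem~\ref{thm:converse}) and examples.

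\section{Optimal Markovian coupling for Markov chains}\label{sec:chains}

Filtrations satisfy the usual conditions, and continuous-time processes are c\`adl\`ag. Intervals may be open, closed, half-open, unbounded, degenerate or empty.

\begin{definition}[Immersion and Markovian couplings]
Let $(P_t)$ be a transition semigroup on $\R$. A pair $(X,Y)$ adapted to a filtration $(\F_t)$ is an \emph{immersion coupling} if
\[
\E[f(X_{s+t})\mid\F_s]=P_tf(X_s),\qquad \E[f(Y_{s+t})\mid\F_s]=P_tf(Y_s)
\]
for all $s,t\ge0$ and all bounded Borel $f$. It is a \emph{Markovian coupling} if moreover the pair is Markov in $(\F_t)$, and it is \emph{ordered} if $X_t\le Y_t$ for all $t$. The same terms apply to chains with transition kernels $Q_1,Q_2,\dots$.
\end{definition}

For Markov processes this is equivalent to the martingale definition of immersion in \cite{KMM}. For an interval $I$ put
\[
c_I(x,y)=|\one_I(x)-\one_I(y)| .
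\]
For random pairs, write $(X,Y)\preceq(X',Y')$ if $\E[c_I(X,Y)]\le\E[c_I(X',Y')]$ for every interval $I$. When the marginals are fixed, minimizing $\E[c_I(X,Y)]$ is the same as maximizing $\Pp[X\in I,Y\in I]$.

\begin{definition}[Optimal coupling]\label{def:optimal}
An immersion coupling $(X,Y)$ with initial laws $\mu,\mu'$ is \emph{optimal} if $(X_t,Y_t)\preceq(X'_t,Y'_t)$ for every $t\ge0$ and every immersion coupling $(X',Y')$ with the same initial laws.
\end{definition}

\subsection{Interval costs and concave costs}

On a finite set, the non-negative combinations of the $c_I$ are known as circular decomposable, or Kalmanson, metrics \cite{CF}. Call $f:\R\to[0,1]$ \emph{unimodal} if each set $\{f>s\}$ is an interval. For such $f$,
\begin{equation}\label{eq:layer}
|f(x)-f(y)|=\int_0^1c_{\{f>s\}}(x,y)\dd s .
\end{equation}
By a \emph{concave cost} we mean a concave non-decreasing $\phi:[0,\infty)\to[0,\infty)$ with $\phi(0)=0$.

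\begin{lemma}\label{lem:costs}
\textup{(a)} $(X,Y)\preceq(X',Y')$ if and only if $\E|f(X)-f(Y)|\le\E|f(X')-f(Y')|$ for all continuous unimodal $f$.

\textup{(b)} In that case $\E[\phi(|g(X)-g(Y)|)]\le\E[\phi(|g(X')-g(Y')|)]$ for every concave cost $\phi$ and every monotone $g:\R\to\R$.

\textup{(c)} If moreover $\E[\phi(|X-Y|)]=\E[\phi(|X'-Y'|)]$ for one bounded, strictly concave cost $\phi$, then $\E[c_I(X,Y)]=\E[c_I(X',Y')]$ for all $I$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:layer}, since each $\one_I$ is a pointwise limit of continuous unimodal functions. For (b), note that preimages of intervals under $g$ are intervals, and that
\[
|x-y|\wedge r=\frac12\int_\R c_{[a,a+r)}(x,y)\dd a,\qquad
\phi(s)=\phi(0+)\one_{s>0}+\phi'(\infty)\,s+\int_{(0,\infty)}(s\wedge r)\,(-\phi'')(\mathrm{d}r).
\]
The functions $\one_{s>0}$ and $s$ are the increasing limits of $n(s\wedge n^{-1})$ and $s\wedge n$, so the inequality holds for each of the three terms. In (c) the measure $-\phi''$ has full support, so equality holds for $I=[a,a')$ with $(a,a')$ in a dense subset of $\{a<a'\}$. Every $\one_I$ is a pointwise limit of indicators of such intervals.
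\end{proof}

\subsection{Anti-monotonic rearrangement}

A pair of probability measures $(\mu,\mu')$ is \emph{single-crossing} if for some $\zeta\in\R$ we have $\mu\ge\mu'$ on $(-\infty,\zeta)$ and $\mu\le\mu'$ on $(\zeta,\infty)$. An example is $(\delta_x,\delta_y)$ with $x\le y$. McCann's \emph{AMR coupling} $(X,Y)$ of such a pair is defined as follows \cite{McCann,KMM}. The common mass $\mu\wedge\mu'$ is placed on the diagonal. With the remaining probability, $X=G_1^{-1}(U)$ and $Y=G_2^{-1}(1-U)$. Here $U$ is uniform on $(0,1)$, and $G_1^{-1},G_2^{-1}$ are the quantile functions of the normalized remainders $\mu-\mu\wedge\mu'$ and $\mu'-\mu\wedge\mu'$. Note that $X\le Y$.

\begin{lemma}\label{lem:static}
The AMR coupling satisfies $\E[c_I(X,Y)]=|\mu(I)-\mu'(I)|$ for every interval $I$. No coupling of $\mu$ and $\mu'$ gives a smaller value.
\end{lemma}

\begin{proof}
The lower bound is Jensen's inequality. It is attained if $\one_I(X)-\one_I(Y)$ does not take both signs. If $x\le y$ and $x'\le y'$, with $x,y'\in I$ and $y,x'\notin I$, then $x'<x$ and $y'<y$. Two such pairs cannot both occur, because $X$ is non-decreasing in $U$ and $Y$ is non-increasing.
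\end{proof}

\subsection{Unimodal transition kernels}

\begin{definition}
A Markov kernel $Q$ on $\R$ is \emph{unimodal} if $(Q(x,\cdot),Q(y,\cdot))$ is single-crossing for all $x\le y$, and $Q(\cdot,I)$ is a unimodal function for every interval $I$.
\end{definition}

\begin{theorem}\label{thm:chain}
Let $Q_1,Q_2,\dots$ be unimodal, and let $(\mu,\mu')$ be single-crossing. Let $(X_0^*,Y_0^*)$ be the AMR coupling of $\mu$ and $\mu'$. Given the past, let $(X_n^*,Y_n^*)$ be the AMR coupling of $Q_n(X^*_{n-1},\cdot)$ and $Q_n(Y^*_{n-1},\cdot)$. Then $(X^*,Y^*)$ is an optimal coupling.
\end{theorem}

\begin{proof}
Let $(X,Y)$ be an immersion coupling with the same initial laws. We prove $(X_n^*,Y_n^*)\preceq(X_n,Y_n)$ by induction, the case $n=0$ being Lemma~\ref{lem:static}. Fix $I$ and put $f=Q_n(\cdot,I)$, which is unimodal. Then
\[
\E[c_I(X_n,Y_n)]\ \ge\ \E|f(X_{n-1})-f(Y_{n-1})|\ \ge\ \E|f(X^*_{n-1})-f(Y^*_{n-1})|\ =\ \E[c_I(X_n^*,Y_n^*)] .
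\]
The first step is the conditional Jensen inequality, the second is \eqref{eq:layer} with the inductive hypothesis, and the third is Lemma~\ref{lem:static}.
\end{proof}

The passage from $I$ to the level sets of $Q_n(\cdot,I)$ is one step of the evolving set process of Morris and Peres \cite{MP}. Unimodality keeps these sets connected.

\begin{lemma}\label{lem:diffusion}
The transition kernels of a one-dimensional diffusion with bounded Lipschitz coefficients are unimodal.
\end{lemma}

\begin{proof}
Let $Q$ be such a kernel. We use the theorem of Karlin and McGregor \cite{KM}, which applies because paths are continuous and independent copies are jointly strong Markov. For points $x_1<\dots<x_n$ and Borel sets $B_1<\dots<B_n$, it states that $\det[Q(x_i,B_j)]$ is the probability that independent copies started from the $x_i$ end in the $B_i$ without meeting. In particular the determinant is non-negative.

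If single crossing failed for $x<y$, there would be sets $B_1<B_2$ with $Q(x,B_1)<Q(y,B_1)$ and $Q(x,B_2)>Q(y,B_2)$. This contradicts the case $n=2$. Single crossing implies that $Q(\cdot,I)$ is monotone when $I$ is a half-line. Now let $I$ be bounded and $x_1<x_2<x_3$. Let $l_i,m_i,r_i$ be the masses that $Q(x_i,\cdot)$ puts to the left of $I$, on $I$, and to the right of $I$. Since these sum to $1$, the case $n=3$ reads
\[
(l_1-l_2)(m_2-m_3)+(l_2-l_3)(m_2-m_1)\ge0 ,
\]
where $l_1\ge l_2\ge l_3$. If $m_2<m_1\wedge m_3$ then $l_2=l_3$, so $r_3<r_2$. This contradicts monotonicity.
\end{proof}

\section{Optimal Markovian coupling for jump diffusions}\label{sec:jd}

Let $m$ be a $\sigma$-finite measure on a standard Borel space $S=S_0\sqcup S_1$, with $m(S_1)<\infty$. Let $W$ be a Brownian motion, let $N$ be a Poisson random measure with intensity $\dd t\,m(\mathrm{d}u)$, and let $\widetilde N$ be its compensated version. We consider
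\begin{equation}\label{eq:sde}
\dd X_t=b(X_t)\dd t+\sigma(X_t)\dd W_t+\int_{S_0}\gamma(X_{t-},u)\widetilde N(\mathrm{d}t,\mathrm{d}u)+\int_{S_1}\gamma(X_{t-},u)N(\mathrm{d}t,\mathrm{d}u)
\end{equation}
under the following standing assumptions.
\begin{itemize}
\item[(A1)] The functions $b$ and $\sigma\ge0$ are locally Lipschitz.
\item[(A2)] The function $\gamma$ is Borel, and $|\gamma(x,u)|\le\bar\gamma(u)$ for $u\in S_0$, where $\int_{S_0}\bar\gamma^2\dd m<\infty$. For $x,y$ in any bounded set,
\[
\int_{S_0}|\gamma(x,\cdot)-\gamma(y,\cdot)|^2\dd m\le C|x-y|^2,\qquad
\int_{S_1}1\wedge|\gamma(x,\cdot)-\gamma(y,\cdot)|\dd m\le C|x-y| .
\]
\item[(A3)] Solutions do not explode.
\end{itemize}
Then \eqref{eq:sde} has a pathwise unique strong solution \cite[Section IV.9]{IW}, whose semigroup we denote by $(P_t)$. Its \emph{jump kernel} is
\[
\nu_x(B)=m\{u:\gamma(x,u)\ne0,\ x+\gamma(x,u)\in B\}.
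\]
With $\chi(r)=r\one_{|r|\le1}$ and a suitably adjusted drift $\tilde b$, its generator is
\[
Af(x)=\tilde b(x)f'(x)+\tfrac12\sigma(x)^2f''(x)+\int\big[f(z)-f(x)-f'(x)\chi(z-x)\big]\nu_x(\mathrm{d}z).
\]
By (A2), $\sup_x\nu_x\{z:|z-x|\ge r\}<\infty$ for each $r>0$.

\begin{definition}\label{def:unimodal}
The jump kernel is \emph{unimodal} if the following two conditions hold.
\begin{itemize}
\item[(U1)] For all $x<y$ there is $\zeta\in[x,y]$ such that $\nu_x\ge\nu_y$ on $(-\infty,\zeta)\setminus\{x\}$ and $\nu_x\le\nu_y$ on $(\zeta,\infty)\setminus\{y\}$.
\item[(U2)] If $x_1<x_2<x_3$ are interior points of an interval $I$, then $\nu_{x_2}(I^c)\le\nu_{x_1}(I^c)\vee\nu_{x_3}(I^c)$.
\end{itemize}
\end{definition}

It suffices to check (U2) for compact $I$, since the other cases follow by taking limits. Examples are given in Section~\ref{sec:necessity}. We assume unimodality throughout this section, but it is not used in Lemmas~\ref{lem:meeting}, \ref{lem:convergence} and \ref{lem:frozen}.

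Fix a smooth $h:\R\to(0,1)$ with $h'>0$ such that $h',h'',h''',bh',\sigma h'$ and $\sigma^2h''$ are bounded. (Take $h'$ to be a sum of translates of a bump function, with small enough weights.) Write $\ell(\mathrm{d}z)=h'(z)\dd z$. By (A2), Taylor's formula and the Cauchy--Schwarz inequality, $Ah$ is bounded and locally Lipschitz.

We use the martingale representation theorems \cite[Theorems II.7.1$'$ and II.7.4]{IW} in the following form. Suppose that a semimartingale has the characteristics prescribed by an equation of type \eqref{eq:sde}, in any dimension. Then it solves that equation on an extension of the filtered space, and the extension preserves all martingales. Applying this first to $X$ and then to $Y$, we see that \emph{every immersion coupling is driven by noises $(W,N)$ and $(W',N')$ which are Brownian motions and Poisson measures for one common filtration}. Conversely, any two such noises drive an immersion coupling.

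Solutions are continuous in probability in their starting points (Lemma~\ref{lem:convergence} below). So $P_t$ preserves bounded continuous functions, and each coordinate of an immersion coupling is strong Markov in the common filtration. Let $T=\inf\{t:X_t=Y_t\}$, and let $T_j$ be the exit time of $(X,Y)$ from
\[
K_j=\{(x,y):|x|,|y|\le j,\ y-x\ge1/j\}.
\]

\begin{lemma}\label{lem:meeting}
For an ordered immersion coupling, $T_j\uparrow T$. On $\{T<\infty\}$ we have $(X_{T_j},Y_{T_j})\to(X_T,Y_T)$, and $X_t=Y_t$ for all $t\ge T$.
\end{lemma}

\begin{proof}
Clearly $T_j\le T$. Both coordinates are quasi-left-continuous, so if $T_\infty=\lim T_j$ is finite then $(X_{T_j},Y_{T_j})\to(X_{T_\infty},Y_{T_\infty})$. The limit lies on the diagonal, so $T_\infty=T$. Given $\F_T$, the variables $X_{T+t}\le Y_{T+t}$ have the same law, and therefore coincide.
\end{proof}

\subsection{Anti-monotonic rearrangement of jump kernels}

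Fix $x<y$. A \emph{jump coupling} at $(x,y)$ is a measure $\pi$ on $\R^2\setminus\{(x,y)\}$ whose first marginal agrees with $\nu_x$ off $x$ and whose second marginal agrees with $\nu_y$ off $y$. It is \emph{ordered} if it is carried by $\{x'\le y'\}$. Combining $\pi$ with reflection of the Brownian parts gives the operator
\begin{align*}
L^\pi F(x,y)={}&\tilde b(x)F_x+\tilde b(y)F_y+\tfrac12\sigma(x)^2F_{xx}-\sigma(x)\sigma(y)F_{xy}+\tfrac12\sigma(y)^2F_{yy}\\
&+\int\big[F(x',y')-F(x,y)-F_x\,\chi(x'-x)-F_y\,\chi(y'-y)\big]\pi(\mathrm{d}x',\mathrm{d}y').
\end{align*}
Write $J$ for the interval between $x$ and $y$, and $J'$ for the interval between $x'$ and $y'$. Relations between these intervals are understood up to end-points. Define
\begin{equation}\label{eq:k}
k(z)=\begin{cases}
\nu_x((-\infty,z])-\nu_y((-\infty,z]), & z<x,\\
\nu_x((z,\infty))+\nu_y((-\infty,z]), & x<z<y,\\
\nu_y((z,\infty))-\nu_x((z,\infty)), & z>y.
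\end{cases}
\end{equation}
Every ordered jump coupling satisfies $\pi(z\in J\triangle J')=k(z)$ for almost all $z$.

Let $\omega=(\nu_x+\infty\,\delta_x)\wedge(\nu_y+\infty\,\delta_y)$. This is a finite measure; let $\kappa$ be its mass. Let $\alpha$ be $\nu_x-\omega$ restricted to $\R\setminus\{x\}$, and let $\alpha'$ be $\nu_y-\omega$ restricted to $\R\setminus\{y\}$. By (U1), $\alpha$ lives on $(-\infty,\zeta]$ and $\alpha'$ on $[\zeta,\infty)$. They are mutually singular, and neither charges $x$ or $y$. The three lines of \eqref{eq:k} become
\begin{equation}\label{eq:k2}
\alpha((-\infty,z]),\qquad \kappa+\alpha((z,\infty))+\alpha'((-\infty,z]),\qquad \alpha'((z,\infty)).
\end{equation}
Thus $k$ is non-decreasing to the left of $J$ and non-increasing to the right, and it vanishes at $\pm\infty$. On $J$ it first falls to its infimum $\kappa$ and then rises. Hence the sets
\[
J^v=J\cup\{z\notin J:k(z)>v\}\quad(v>0),\qquad J^v=\{z\in J:k(z)<|v|\}\quad(v<0)
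\]
are bounded intervals, empty exactly when $-\kappa\le v<0$. If $J^v$ is non-empty, let $p(x,y,v)\le q(x,y,v)$ be its end-points. For $-\kappa<v<0$, let $p=q$ be the quantile of $\omega/\kappa$ at level $|v|/\kappa$. The \emph{AMR jump measure} $\pi_{x,y}$ is the image of Lebesgue measure under $v\mapsto(p,q)$, with any mass at $(x,y)$ discarded. In words, the processes coalesce at the largest possible rate $\kappa$. At every other jump they move in opposite directions, or one of them stays put.

\begin{lemma}\label{lem:jumpAMR}
\textup{(a)} $\pi_{x,y}$ is an ordered jump coupling.

\textup{(b)} Among ordered jump couplings, it is the unique maximizer of $\int(\ell(J')-\ell(J))^2\dd\pi$.

\textup{(c)} If $J\subset\tilde J$, then $J^v\subset\tilde J^v$ for every $v$.
\end{lemma}

\begin{proof}
(a) By \eqref{eq:k2}, as $v$ ranges over $\R\setminus[-\kappa,0]$ the function $p$ has distribution $\alpha$ off $x$, and $q$ has distribution $\alpha'$ off $y$. The remaining values of $v$ contribute $\omega$ to both marginals.

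(b) Put $e_a=\one_{J'}(a)-\one_J(a)$. The integral in question is finite, and it equals
\[
\iint\Big(\int e_ae_{a'}\dd\pi\Big)\ell(\mathrm{d}a)\,\ell(\mathrm{d}a') .
\]
If $a,a'$ are both inside $J$ or both outside, then the inner integral is at most $k(a)\wedge k(a')$. Otherwise it is at most $0$. By construction $\pi_{x,y}$ attains these bounds, so any maximizer attains them for almost all $(a,a')$. Now $\int e_a\dd\pi=\pm k(a)$ is fixed as well. So for a maximizer the quantity
\[
\int\big(\one_{J'}(a)\one_{J'}(a')-\one_J(a)\one_J(a')\big)\dd\pi
\]
is determined for almost all $a<a'$. Since $\one_{J'}(a)\one_{J'}(a')=\one\{x'<a,\ y'>a'\}$, inclusion--exclusion determines $\pi$ off the diagonal. The marginals then determine it on the diagonal.

(c) By (U1), enlarging $J$ increases $k$ outside the larger interval and decreases $k$ inside the smaller one.
\end{proof}

\begin{definition}[AMR coupling of jump diffusions]\label{def:AMR}
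Let $(\mu,\mu')$ be single-crossing. An ordered immersion coupling $(X,Y)$ is an \emph{AMR coupling} if $(X_0,Y_0)$ is the AMR coupling of $\mu$ and $\mu'$ and the following holds up to time $T$. The continuous martingale parts satisfy $\dd\langle X^c,Y^c\rangle_t=-\sigma(X_t)\sigma(Y_t)\dd t$, and the pair jumps with intensity $\pi_{X_{t-},Y_{t-}}$.
\end{definition}

So the generator off the diagonal is $L^{\pi_{x,y}}$, and by Lemma~\ref{lem:meeting} the processes move together after $T$. By the representation theorems, up to time $T$ an AMR coupling solves
\begin{equation}\label{eq:AMRsde}
\begin{aligned}
\dd h(X_t)&=Ah(X_t)\dd t+(\sigma h')(X_t)\dd B_t+\int\big[h(p(X_{t-},Y_{t-},v))-h(X_{t-})\big]\widetilde M(\mathrm{d}t,\mathrm{d}v),\\
\dd h(Y_t)&=Ah(Y_t)\dd t-(\sigma h')(Y_t)\dd B_t+\int\big[h(q(X_{t-},Y_{t-},v))-h(Y_{t-})\big]\widetilde M(\mathrm{d}t,\mathrm{d}v).
\end{aligned}
\end{equation}
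Here $B$ is a Brownian motion and $M$ is a Poisson measure with intensity $\dd t\dd v$.

\subsection{Uniformization and existence of an optimal coupling}

Simply deleting small jumps destroys unimodality, so we round to a lattice instead. Fix $\eps>0$. Let $[\,\cdot\,]$ denote rounding to the nearest point of $\eps\mathbb Z$, with ties rounded up. For $\theta\in[0,\eps)$ put $r_\theta(x)=\theta+[x-\theta]$. Set
\[
S^\eps=S_1\cup\{u\in S_0:\bar\gamma(u)\ge\eps/2\},\qquad \lambda=2m(S^\eps)+1 .
\]
Then $[\gamma(x,u)]=0$ for $u\notin S^\eps$, and $\eps^2\lambda\to0$ as $\eps\to0$ by dominated convergence. Adjoin a dummy mark $\partial$ with $\gamma(\cdot,\partial)=0$, and let $m^\eps=m|_{S^\eps}+(\lambda-m(S^\eps))\delta_\partial$. Let $Q_\theta(x,\cdot)$ be the law of
\begin{equation}\label{eq:step}
r_\theta(x)+[\gamma(r_\theta(x),u)],\qquad\text{where $u$ has law }m^\eps/\lambda .
\end{equation}

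\begin{lemma}\label{lem:lattice}
Each $Q_\theta$ is unimodal.
\end{lemma}

\begin{proof}
Since $r_\theta$ is monotone, it suffices to consider starting points in the lattice $\theta+\eps\mathbb Z$. Give each lattice point $z$ the cell $C_z=[z-\eps/2,z+\eps/2)$. Then $Q_\theta(x,\{z\})=\nu_x(C_z)/\lambda$ for $z\ne x$, and $Q_\theta(x,\{x\})\ge1/2$.

Let $x<y$. The difference $Q_\theta(x,\{z\})-Q_\theta(y,\{z\})$ is non-negative at $z=x$ and non-positive at $z=y$. At the other lattice points, (U1) makes it non-negative to the left of the cell containing $\zeta$ and non-positive to the right. This gives single crossing.

Given $I$, let $\hat I$ be the union of the cells of the lattice points in $I$. For $x\in I$ we have $Q_\theta(x,I)=1-\nu_x(\hat I^c)/\lambda\ge1/2$, which is unimodal on these points by (U2). For $x\notin I$ we have $Q_\theta(x,I)=\nu_x(\hat I)/\lambda\le1/2$. By (U1), this is non-decreasing to the left of $I$ and non-increasing to the right.
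\end{proof}

We now define an approximating process $X^\eps$. Its \emph{clock} is a Poisson measure with points $(\tau_i,u_i,\theta_i)$ and intensity $\dd t\,m^\eps(\mathrm{d}u)\dd\theta/\eps$. At time $\tau_i$ the process makes the step \eqref{eq:step} with $(u,\theta)=(u_i,\theta_i)$. Between these times it follows the diffusion with coefficients
\[
b^\eps(x)=b(\bar x)-\frac1\eps\int_0^\eps\!\int_{S_0}[\gamma(r_\theta(x),u)]\,m(\mathrm{d}u)\dd\theta,\qquad \sigma^\eps(x)=\sigma(\bar x),
\]
where $\bar x$ is the point of $[-1/\eps,1/\eps]$ nearest to $x$. For uniform $\theta$, the displacement $r_\theta(x)-x$ is uniform on $(-\eps/2,\eps/2]$. So the last term of $b^\eps$ is a moving average of a bounded function, and both coefficients are bounded and Lipschitz. Let $(P^\eps_t)$ be the semigroup of $X^\eps$.

\begin{lemma}\label{lem:convergence}
Let $X$ solve \eqref{eq:sde}. Let $X^\eps$ be driven by the same $W$ and by a clock which is Poisson in the same filtration, possibly extended. Suppose that the points $(\tau_i,u_i)$ with $u_i\ne\partial$ are exactly the points of $N$ with marks in $S^\eps$. If $X^\eps_0\to X_0$ in probability as $\eps\to0$, then $X_t^\eps\to X_t$ in probability for each $t$.

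Moreover, $X_t$ is continuous in probability in its starting point, and $P_t^\eps f\to P_tf$ locally uniformly for bounded continuous $f$.
\end{lemma}

\begin{proof}
Let $D=X^\eps-X$, and let $\tau$ be the first time that $|X|\ge R$ or $|D|\ge1$. Take $\eps$ small. Up to time $\tau$, the process $D-D_0$ is the sum of three terms: the integral of $b(X^\eps)-b(X)$, the jumps with marks in $S_1$, and a martingale $\mathcal M$. Here we use that $r_\theta(x)-x$ has mean zero. Each of the two roundings in \eqref{eq:step} causes an error of at most $\eps/2$. So (A1) and (A2) give
\[
\frac{\dd\langle\mathcal M\rangle_t}{\dd t}\le C\Big(D_t^2+\lambda\eps^2+\int_{S_0\setminus S^\eps}\bar\gamma^2\dd m\Big)=CD_t^2+o(1),
\]
with a deterministic $o(1)$ as $\eps\to0$. Likewise, for the jumps with marks in $S_1$, the compensator of $\sum 1\wedge|\Delta D|$ has rate at most $C(|D_t|+\eps)$.

For $\eta\in(0,1)$ let $w(r)=\sqrt{r^2+\eta^2}$ and $\varphi=1-e^{-w}$. Concavity of the square root gives
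\begin{equation}\label{eq:w}
0\le w(r+\Delta)-w(r)-w'(r)\Delta\le\frac{\Delta^2}{2w(r)} .
\end{equation}
The same upper bound holds with $\varphi$ in place of $w$ on the left, because $1-e^{-s}$ is concave with slope at most $1$. Also $|\varphi(r+\Delta)-\varphi(r)|\le1\wedge|\Delta|$. By It\^o's formula, the drift of $\varphi(D)$ before $\tau$ is at most
\[
C(|D|+\eps)+\frac{CD^2+o(1)}{w(D)}\ \le\ C\varphi(D)+\frac{o(1)}{\eta},
\]
where $C$ does not depend on $\eps$ or $\eta$. Gronwall's inequality yields $\limsup_{\eps\to0}\E[\varphi(D_{t\wedge\tau})]\le\eta e^{Ct}$. Since $\eta$ is arbitrary, $D_{t\wedge\tau}\to0$ in probability. Letting $R\to\infty$ proves the first claim.

The same computation applied to two solutions of \eqref{eq:sde} gives continuity in the starting point. Finally, the first claim shows that $P_t^\eps f(x_\eps)\to P_tf(x)$ whenever $x_\eps\to x$.
\end{proof}

\begin{proposition}\label{prop:exists}
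For every single-crossing pair of initial laws there is an ordered immersion coupling which is optimal.
\end{proposition}

\begin{proof}
\emph{Construction.} Let $\eps=2^{-n}$, and let $\mathcal G$ be the $\sigma$-algebra generated by all the $\tau_i$ and $\theta_i$. Observe $X^\eps$, in chronological order, at the multiples of $\eps$ and just before and just after each $\tau_i$. Given $\mathcal G$, this is a Markov chain whose kernels are diffusion kernels and the $Q_{\theta_i}$. They are all unimodal, by Lemmas~\ref{lem:diffusion} and \ref{lem:lattice}. Let $(X^n,Y^n)$ be the coupling of Theorem~\ref{thm:chain} for this chain, the two copies sharing the $\tau_i$ and $\theta_i$. At multiples of $\eps$, it is an ordered immersion coupling for $(P^\eps_t)$.

By Lemma~\ref{lem:convergence}, $(X^n_t,Y^n_t)$ is tight for each dyadic $t$. Pass to a subsequence along which all finite-dimensional distributions at dyadic times converge, and call the limit $(X^*,Y^*)$. Let $s<t$ be dyadic, let $f$ be bounded and continuous, and let $H$ be a bounded continuous function of the pair at finitely many dyadic times up to $s$. Since $P^\eps_{t-s}f\to P_{t-s}f$ locally uniformly,
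\[
\E[Hf(X_t^*)]=\E[H\,P_{t-s}f(X_s^*)],
\]
and similarly for $Y^*$. So at dyadic times each coordinate has the law of a solution of \eqref{eq:sde}, and it extends to a c\`adl\`ag process. By right-continuity of paths and continuity of $P_tf$, the Markov property extends to all times and to the augmented joint filtration. Thus $(X^*,Y^*)$ is an ordered immersion coupling.

\emph{Uniformization.} Let $(X,Y)$ be any immersion coupling with the same initial laws, driven by $(W,N)$ and $(W',N')$. Following \cite[Section 3]{KMM}, we put both processes on one clock. Consider the times at which $N$ or $N'$ has a point with mark in $S^\eps$. They form a simple point process with predictable intensity $\rho_t\le2m(S^\eps)\le\lambda$. By thinning an independent Poisson measure, add further times with intensity $\lambda-\rho_t$. Call all the resulting times $\tau_i$, and attach independent uniform marks $\theta_i$, revealed at time $\tau_i$. Let $u_i$ be the mark of $N$ at $\tau_i$ if there is one in $S^\eps$, and let $u_i=\partial$ otherwise. Define $u_i'$ from $N'$ in the same way.

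Both $(\tau_i,u_i,\theta_i)$ and $(\tau_i,u'_i,\theta_i)$ have the deterministic compensator $\dd t\,m^\eps(\mathrm{d}u)\dd\theta/\eps$. Hence each is a Poisson measure in the common filtration. Together with $W$, respectively $W'$, it has increments independent of the past, and it is independent of that Brownian motion \cite[Theorem II.6.3]{IW}. Use these noises to drive $X^\eps$ and $Y^\eps$ from $(X_0,Y_0)$.

The mark $(u_i,\theta_i)$ has a product law and is independent of $\F_{\tau_i-}$, while the later clock is independent of $\F_{\tau_i}$. So $u_i$ is independent of $\F_{\tau_i-}\vee\mathcal G$. Similarly, if $\tau$ is one of the observation times, then $W_{\tau+\cdot}-W_\tau$ is independent of $\F_\tau\vee\mathcal G$. The same holds for $u_i'$ and $W'$. Therefore, given $\mathcal G$, the observations of $(X^\eps,Y^\eps)$ form an immersion coupling of the chain used in the construction.

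\emph{Comparison.} Theorem~\ref{thm:chain}, applied given $\mathcal G$, shows that $(X^n_t,Y^n_t)\preceq(X^\eps_t,Y^\eps_t)$ when $t$ is a multiple of $\eps$. By Lemma~\ref{lem:convergence},
\[
\E|f(X^*_t)-f(Y^*_t)|\le\E|f(X_t)-f(Y_t)|
\]
for all continuous unimodal $f$ and all dyadic $t$. Right-continuity extends this to all $t$, and Lemma~\ref{lem:costs}(a) completes the proof.
\end{proof}

\subsection{Identification of the optimal coupling}

We first show that any jump coupling can be realized over an infinitesimal time.

\begin{lemma}\label{lem:frozen}
Let $\pi$ be a jump coupling at $(x,y)$, where $x<y$. There is an immersion coupling started from $(x,y)$ such that
\[
\E[F(X_s,Y_s)]=F(x,y)+sL^\pi F(x,y)+o(s)\qquad(s\downarrow0)
\]
for every bounded Borel $F$ which is $C^2$ near $(x,y)$ and continuous $\pi$-almost everywhere.
\end{lemma}

\begin{proof}
For $x'\ne x$, let $m_x(x',\cdot)$ be the conditional law of $u$ under $m$ given $x+\gamma(x,u)=x'$. Put $m_x(x,\cdot)=\delta_\partial$, and define $m_y$ likewise. Both marginals of the measure
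\[
\int m_x(x',\cdot)\otimes m_y(y',\cdot)\,\pi(\mathrm{d}x',\mathrm{d}y')\ +\ m|_{\{\gamma(x,\cdot)=0\}}\otimes\delta_\partial\ +\ \delta_\partial\otimes m|_{\{\gamma(y,\cdot)=0\}}
\]
restrict to $m$ on $S$. Let $N,N'$ be the two projections of a Poisson measure with this intensity, and let $W'=-W$. Let $\hat L$ be the generator of the resulting pair of solutions. For $F\in C_c^2(\R^2)$, the function $\hat LF$ is bounded and continuous by (A1) and (A2), and $\hat LF(x,y)=L^\pi F(x,y)$. Dynkin's formula gives the claim for such $F$, and hence for such $F$ plus a constant.

It follows that $s^{-1}\Pp[(X_s,Y_s)\in\cdot\,]$ converges weakly to $\pi$, after both are multiplied by a smooth cut-off function which vanishes near $(x,y)$ and equals $1$ outside a compact set. This gives the claim when $F$ vanishes near $(x,y)$. A general $F$ is a sum of functions of the two kinds.
\end{proof}

\begin{proposition}\label{prop:identify}
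Every optimal coupling with single-crossing initial laws is an AMR coupling.
\end{proposition}

\begin{proof}
Let $(X,Y)$ be optimal. It gives the same values $\E[c_I(X_t,Y_t)]$ as the ordered coupling of Proposition~\ref{prop:exists}. Taking $I=(-\infty,a]$ shows that $\Pp[Y_t\le a<X_t]=0$, so $(X,Y)$ is ordered. For $x\le y$ and $a<a'$,
\[
c_{(a,a']}(x,y)=\one\{x\le a<y\}+\one\{x\le a'<y\}-2\cdot\one\{x\le a,\ y>a'\}.
\]
So the law of an ordered pair is determined by its marginals and its interval costs. By Lemma~\ref{lem:static}, $(X_0,Y_0)$ is the AMR coupling of the initial laws.

The characteristics of the pair are absolutely continuous in time, because those of its coordinates are. For almost all $t<T$, its jump intensity is an ordered jump coupling at $(X_t,Y_t)$. By the Kunita--Watanabe inequality, $\dd\langle X^c,Y^c\rangle_t\ge-\sigma(X_t)\sigma(Y_t)\dd t$. Let $\Gamma_t$ be the rate of predictable quadratic variation of $h(Y)-h(X)$. Put
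\[
\Gamma^*(x,y)=\big((\sigma h')(x)+(\sigma h')(y)\big)^2+\int(\ell(J')-\ell(J))^2\dd\pi_{x,y}\qquad(x<y),
\]
and $\Gamma^*(x,x)=0$. By Lemmas~\ref{lem:meeting} and \ref{lem:jumpAMR}(b), $\Gamma_t\le\Gamma^*(X_t,Y_t)$ almost everywhere. Equality holds almost everywhere only for an AMR coupling. It remains to prove this equality.

Let $c(x,y)=\phi(|h(x)-h(y)|)$, with the concave cost $\phi(r)=1-((1-r)^+)^2$. Thus $\phi(r)=2r-r^2$ on $[0,1]$. Put $u(t)=\E[c(X_t,Y_t)]$. By It\^o's formula, $u$ is Lipschitz and
\begin{equation}\label{eq:uprime}
u'(t)=\E[G(X_t,Y_t)]+\E[\Gamma^*(X_t,Y_t)-\Gamma_t]\qquad\text{for almost all }t,
\end{equation}
where $G(x,y)=2(1-h(y)+h(x))(Ah(y)-Ah(x))-\Gamma^*(x,y)$. The functions $G$ and $\Gamma^*$ are bounded, and \eqref{eq:uprime} holds for every ordered immersion coupling.

Let $\psi_s(x,y)$ be the infimum of $\E[c(X'_s,Y'_s)]$ over immersion couplings $(X',Y')$ started from $(x,y)$. For a fixed coupling of the driving noises, this expectation is continuous in $(x,y)$. By the Lindel\"of property, $\psi_s$ is therefore the infimum over a countable family of noise couplings. So we can follow $(X,Y)$ up to time $t$ and then switch to an almost optimal member of this family, chosen measurably from $(X_t,Y_t)$. The result is an immersion coupling, so Lemma~\ref{lem:costs}(b) gives
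\[
u(t+s)-u(t)\le\E[(\psi_s-c)(X_t,Y_t)] .
\]
For $x\le y$ we have $(\psi_s-c)(x,y)\le Cs$, by \eqref{eq:uprime} applied to an ordered coupling started from $(x,y)$. For $x<y$, Lemma~\ref{lem:frozen} gives
\[
\limsup_{s\downarrow0}s^{-1}(\psi_s-c)(x,y)\le L^{\pi_{x,y}}c(x,y)=G(x,y).
\]
On the diagonal, $\psi_s-c$ and $G$ both vanish. Fatou's lemma now yields $u'(t)\le\E[G(X_t,Y_t)]$ for almost all $t$. Comparing with \eqref{eq:uprime} gives the required equality.
\end{proof}

\subsection{Uniqueness and the main theorem}

The coefficients of \eqref{eq:AMRsde} need not satisfy the usual Lipschitz conditions. We use instead the monotonicity in Lemma~\ref{lem:jumpAMR}(c), together with an argument in the style of Yamada and Watanabe \cite{YW}.

\begin{proposition}\label{prop:unique}
Two AMR couplings which solve \eqref{eq:AMRsde} with the same $B$, $M$ and initial value agree up to and including their meeting time. Consequently the AMR coupling is unique in law.
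\end{proposition}

\begin{proof}
\emph{Step 1: the jump coefficients.} Define
\[
\bar p(x,v)=\begin{cases}
h(x)-\ell\{z<x:\nu_x((-\infty,z])>v\}, & v>0,\\
h(x)+\ell\{z>x:\nu_x((z,\infty))>|v|\}, & v<0.
\end{cases}
\]
We claim that, with $C$ depending only on $j$,
\begin{align}
\int|h(p(x,y,v))-\bar p(x,v)|\dd v&\le C &&\text{if }y-x\ge1/(2j),\label{eq:L1}\\
\int\big|\bar p(x,v)-h(x)-\bar p(\tilde x,v)+h(\tilde x)\big|^2\dd v&\le C|x-\tilde x| &&\text{if }|x|,|\tilde x|\le j.\label{eq:L2}
\end{align}
In \eqref{eq:L1}, the range $v>0$ contributes $\int_{-\infty}^x\nu_y((-\infty,z])\,\ell(\mathrm{d}z)\le C$. Let $z_0=(x+y)/2$. The range $-k(z_0)\le v<0$ contributes at most $k(z_0)\le C$. If $v<-k(z_0)$ then $z_0\in J^v$, and
\[
h(p)-\bar p=\ell\{z\in(x,z_0):\nu_x((z,\infty))\le|v|\le k(z)\}.
\]
So this range contributes at most $\int_x^{z_0}\nu_y((-\infty,z])\,\ell(\mathrm{d}z)\le C$.

For \eqref{eq:L2}, put $g_x(u)=h(x+\gamma(x,u))-h(x)$. On the two half-lines, $\bar p(x,\cdot)-h(x)$ is the monotone rearrangement of the positive part and of the negative part of $g_x$, with the corresponding sign. Rearrangement is a contraction in $L^2$, by the Hardy--Littlewood inequality. So the left side of \eqref{eq:L2} is at most $\int(g_x-g_{\tilde x})^2\dd m$, which is at most $C|x-\tilde x|$ by (A2). By symmetry, the same two estimates hold for $q$, with a function $\bar q(y,v)$.

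As a consequence, whenever $x<y\wedge\tilde y$,
\begin{equation}\label{eq:zero}
\int\big[h(p(x,y,v))-h(p(x,\tilde y,v))\big]\dd v=0 .
\end{equation}
Indeed, subtract $h(x)$ from each of the two functions. The results are bounded and have the same distribution off $0$, and their difference is integrable by \eqref{eq:L1}. After composition with the contraction $r\mapsto\sgn(r)(|r|-\eta)^+$, they are integrable with equal integrals. Now let $\eta\to0$ and use dominated convergence. The analogous identity holds for $q$.

\emph{Step 2: a Tanaka formula.} Let $(X,Y)$ and $(\tilde X,\tilde Y)$ be the two solutions, with intervals $J_t$ and $\tilde J_t$. Let $\tau$ be the first time that either pair leaves $K_j$, or that $|X-\tilde X|+|Y-\tilde Y|>1/(2j)$. Put
\[
U=h(X)-h(\tilde X),\qquad V=h(Y)-h(\tilde Y),\qquad \Phi=\ell(J\triangle\tilde J).
\]
Let $s_1=\sgn U$ and $s_2=\sgn V$, where $\sgn0=0$. A superscript $v$ denotes the value after a jump with mark $v$.

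Apply It\^o's formula to $w(U)=\sqrt{U^2+\eta^2}$ up to time $t\wedge\tau$, and let $\eta\to0$. The Brownian second-order term is at most $Cw''(U)U^2$, which tends to $0$ boundedly. By \eqref{eq:L1} and \eqref{eq:L2} we can write $U^v-U=\Delta_1+\Delta_2$, with $\int\Delta_1^2\dd v\le C|U|$, $\int|\Delta_2|\dd v\le C$, and $\Delta_1=0$ when $U=0$. By \eqref{eq:w},
\[
0\le w(U^v)-w(U)-w'(U)(U^v-U)\le\frac{\Delta_1^2}{2|U|}\one_{U\ne0}+2|\Delta_2| .
\]
The right side does not depend on $\eta$, and its $\dd v$-integral is bounded. Dominated convergence gives
\[
\E|U_{t\wedge\tau}|=\E\int_0^{t\wedge\tau}\Big[s_1\big(Ah(X)-Ah(\tilde X)\big)+\int\big(|U^v|-s_1U^v\big)\dd v\Big]\dd s,
\]
and likewise for $V$. Before $\tau$ the two intervals overlap, so $\Phi=|U|+|V|$. The non-negative difference $|U|+|V|-\Phi$ can become positive only by a jump at time $\tau$. Subtracting its compensator, and using that $Ah$ is locally Lipschitz, we obtain
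\begin{equation}\label{eq:Phi}
\E[\Phi_{t\wedge\tau}]\le\E\int_0^{t\wedge\tau}\Big[C\Phi+\int\big(\Phi^v-s_1U^v-s_2V^v\big)\dd v\Big]\dd s .
\end{equation}

\emph{Step 3: the jump term is non-positive.} Let the current states be $(x,y)$ and $(\tilde x,\tilde y)$, and let $\hat J$ be the interval between $\tilde x$ and $y$. For $i=1,2,3$, let $p_i,q_i$ be the values of $h(p),h(q)$ at $(x,y,v)$, $(\tilde x,\tilde y,v)$ and $(\tilde x,y,v)$ respectively. Thus $U^v=p_1-p_2$ and $V^v=q_1-q_2$. The interval $\hat J$ is comparable, under inclusion, with both $J$ and $\tilde J$. By Lemma~\ref{lem:jumpAMR}(c),
\[
\Phi^v\le\ell(J^v\triangle\hat J^v)+\ell(\hat J^v\triangle\tilde J^v)
=s_1\big[(q_3-p_3)-(q_1-p_1)\big]+s_2\big[(q_3-p_3)-(q_2-p_2)\big].
\]
Hence
\[
\Phi^v-s_1U^v-s_2V^v\le(s_1+s_2)\big[(q_3-q_1)+(p_2-p_3)\big],
\]
and the right side has integral zero by \eqref{eq:zero} and its analogue for $q$.

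Gronwall's inequality applied to \eqref{eq:Phi} now shows that the solutions agree before $\tau$. They then make the same jump at $\tau$, so $\tau=T_j$ for both. Lemma~\ref{lem:meeting} extends the agreement to $[0,T]$. By the Yamada--Watanabe theorem, in the general form of \cite{Kurtz}, the law of the coupling stopped at $T$ is unique. After $T$ we have $X=Y$, and this process evolves with semigroup $(P_t)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A3)}, and suppose that the jump kernel is unimodal. Let $(\mu,\mu')$ be single-crossing initial laws, for instance point masses at $x\le y$.
\begin{itemize}
\item[\textup{(a)}] The AMR coupling $(X^*,Y^*)$ exists, is unique in law, and is Markovian.
\item[\textup{(b)}] Let $(X,Y)$ be any immersion coupling with these initial laws. For every $t\ge0$ and every interval $I$,
\[
\Pp[X_t\in I,\ Y_t\in I]\ \le\ \Pp[X_t^*\in I,\ Y_t^*\in I].
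\]
For every concave cost $\phi$ and every monotone $g$,
\[
\E\big[\phi(|g(X^*_t)-g(Y^*_t)|)\big]\ \le\ \E\big[\phi(|g(X_t)-g(Y_t)|)\big].
\]
The meeting times satisfy $\Pp[T^*>t]\le\Pp[T>t]$.
\item[\textup{(c)}] Suppose that $(X,Y)$ minimizes $\E[\phi(|X_t-Y_t|)]$ at every $t\ge0$, for one bounded, strictly concave cost $\phi$. Then $(X,Y)$ has the law of $(X^*,Y^*)$.
\end{itemize}
\end{theorem}

\begin{proof}
An optimal coupling exists by Proposition~\ref{prop:exists}. It is an AMR coupling by Proposition~\ref{prop:identify}, and that coupling is unique in law by Proposition~\ref{prop:unique}. Definition~\ref{def:AMR} is a martingale problem, so given $\F_s$ the process shifted by $s$ is an AMR coupling started from $(X_s^*,Y_s^*)$. Uniqueness therefore gives the Markov property, as in \cite[Theorem 4.4.2]{EK}. This proves (a).

The first inequality of (b) restates optimality, and the second is Lemma~\ref{lem:costs}(b). For the third, redefine $Y$ to equal $X$ from time $T$ on. By the strong Markov property this is still an immersion coupling. Now take $\phi(r)=\one_{r>0}$.

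In (c), Lemma~\ref{lem:costs}(c) shows that $(X,Y)$ is optimal, so Propositions~\ref{prop:identify} and \ref{prop:unique} apply.
\end{proof}

Since the AMR coupling is Markovian and is optimal from every pair of points, it also minimizes conditional expected costs from any time onwards. This is the form in which optimality is defined in \cite{KMM}.

\section{Necessity of unimodality}\label{sec:necessity}

We keep (A1)--(A3), and no longer assume that the jump kernel is unimodal. Optimality is meant in the sense of Definition~\ref{def:optimal}.

\begin{theorem}\label{thm:converse}
Suppose that $\nu_x(I)\to0$ as $|x|\to\infty$, for every bounded interval $I$. Then the following are equivalent.
\begin{itemize}
\item[\textup{(i)}] The jump kernel is unimodal.
\item[\textup{(ii)}] An optimal coupling exists for all single-crossing initial laws.
\item[\textup{(iii)}] An optimal coupling exists whenever $\mu$ and $\mu'$ are each uniform on one or two points, and the atoms of $\mu$ lie to the left of those of $\mu'$.
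\end{itemize}
For equation \eqref{eq:additive}, these conditions hold if and only if optimal couplings exist from all pairs of points, and if and only if the L\'evy measure of $L$ has a density which is unimodal at $0$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} shows that (i) implies (ii), and (ii) contains (iii). Assume (iii).

\emph{Step 1: small times.} Given finitely many starting points $x$, call an interval \emph{regular} if its end-points avoid these points and the atoms of the measures $\nu_x$. Put $g_I(x)=\nu_x(I)$ for $x\notin I$, and $g_I(x)=-\nu_x(I^c)$ for $x\in I$. For regular $I$, Lemma~\ref{lem:frozen} gives
\begin{equation}\label{eq:small}
P_t(x,I)=\one_I(x)+t\,g_I(x)+o(t).
\end{equation}
Moreover, from $x<y$ there is an immersion coupling with
\begin{equation}\label{eq:sharp}
\E[c_I(X_t,Y_t)]=|P_t(x,I)-P_t(y,I)|+o(t).
\end{equation}
To see this, apply Lemma~\ref{lem:frozen} with the following $\pi$. If exactly one of $x,y$ is in $I$, the processes never jump together. If both are in $I$, they leave $I$ together at rate $\nu_x(I^c)\wedge\nu_y(I^c)$, and make all other jumps separately. If neither is in $I$, they enter it together at rate $\nu_x(I)\wedge\nu_y(I)$, and make all other jumps separately.

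An optimal coupling from $(x,y)$ must then satisfy \eqref{eq:sharp} for every regular $I$. Equivalently,
\begin{equation}\label{eq:oneway}
\Pp[X_t\in I,\ Y_t\notin I]\wedge\Pp[X_t\notin I,\ Y_t\in I]=o(t).
\end{equation}

\emph{Step 2: four points.} Let $x_1<x_2<x_3<x_4$. Take $\mu$ uniform on $\{x_1,x_2\}$ and $\mu'$ uniform on $\{x_3,x_4\}$. Optimality at time $0$ for the interval $[x_2,x_3]$ forces the initial pairs to be $(x_1,x_4)$ and $(x_2,x_3)$. Let $I$ be regular, and write $P_i=P_t(x_i,I)$. The optimal coupling has cost at least $\frac12(|P_1-P_4|+|P_2-P_3|)$ at time $t$. By \eqref{eq:sharp}, the other pairing achieves $\frac12(|P_1-P_3|+|P_2-P_4|)+o(t)$. It follows that
\begin{equation}\label{eq:four}
P_1\wedge P_3\le P_2\vee P_4+o(t).
\end{equation}

Suppose that (U2) fails for a compact interval $I$ and points $x_1,x_2,x_3$. Choose $x_4$ to the right of $I$, and enlarge $I$ slightly to make it regular. Then \eqref{eq:small} contradicts \eqref{eq:four}.

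Next suppose that $\nu_{x_1}(I)>\nu_{x_2}(I)$, where $x_1<x_2$ lie to the left of a compact interval $I$. Choose $x_3\in I$, and choose $x_4$ so large that $\nu_{x_4}(I)<\nu_{x_1}(I)$. After a slight enlargement of $I$, we again contradict \eqref{eq:four}. Hence $\nu_x\le\nu_y$ on $(y,\infty)$ whenever $x<y$. By reflection, $\nu_x\ge\nu_y$ on $(-\infty,x)$.

\emph{Step 3: between the starting points.} To obtain (U1), it remains to show that the function $k$ of \eqref{eq:k} is first non-increasing and then non-decreasing on $(x,y)$. If not, there are $x<a_1<a_2<a_3<y$ with $k(a_2)>k(a_1)\vee k(a_3)$. By right-continuity we may assume that no $a_i$ is an atom of $\nu_x$ or $\nu_y$. With $B=(a_1,a_2]$ and $B'=(a_2,a_3]$, this says that $\nu_x(B)<\nu_y(B)$ and $\nu_x(B')>\nu_y(B')$.

Consider an optimal coupling from $(x,y)$. Applying \eqref{eq:oneway} to $(-\infty,a_2]$ gives $\Pp[Y_t\le a_2<X_t]=o(t)$. Together with \eqref{eq:small}, this shows that for some $\eta>0$ and all small $t$,
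\[
\Pp[X_t\le a_1,\ Y_t\in B]\ge\eta t,\qquad \Pp[X_t\in B',\ Y_t>a_3]\ge\eta t .
\]
This contradicts \eqref{eq:oneway} for $I=B\cup B'$. So (i) holds.

\emph{Step 4: additive noise.} Here $\nu_x$ is the translate by $x$ of the L\'evy measure $\nu_0$. If $\nu_0$ has a density unimodal at $0$, then (i) holds by Example~\ref{ex:additive} below. Conversely, suppose that optimal couplings exist from all pairs of points, and let $x<y$. For $z>y$ we have $k(z)=\nu_0((z-y,z-x])\ge0$.

Suppose that $k(a_1)<k(a_2)$ for some $y<a_1<a_2$, which we may take to be non-atoms. Since $k(a_1)\ge0$, \eqref{eq:small} and \eqref{eq:oneway} give $\Pp[Y_t\le a_1<X_t]=o(t)$. Since $\nu_x((a_1,a_2])>\nu_y((a_1,a_2])$, it follows that $\Pp[a_1<X_t\le a_2<Y_t]\ge\eta t$ for some $\eta>0$ and all small $t$. This contradicts \eqref{eq:oneway} for a regular interval $I=(a_0,a_2]$ with $x<a_0<y$.

Thus $z\mapsto\nu_0((z,z+d])$ is non-increasing on $(0,\infty)$ for every $d>0$. So the tail $z\mapsto\nu_0((z,\infty))$ is convex, and $\nu_0$ has a non-increasing density on $(0,\infty)$. The negative half-line is treated by reflection.
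\end{proof}

We close with three examples.

\begin{example}[Additive noise]\label{ex:additive}
Equation \eqref{eq:additive} satisfies (A2) with $\gamma(x,u)=u$ and $S_0=\{0<|u|\le1\}$. (Any drift or Brownian part of $L$ can be absorbed into $b$ and $\sigma$.) Suppose that the L\'evy density $f$ is non-decreasing on $(-\infty,0)$ and non-increasing on $(0,\infty)$. For $x<y$, the difference $f(z-x)-f(z-y)$ is non-negative for $z<x$, non-increasing for $x<z<y$, and non-positive for $z>y$. This is (U1). The function $x\mapsto\nu_x(I^c)$ is convex on the interior of $I$, which gives (U2).

So Theorem~\ref{thm:main} applies, for instance, to the double-well drift $b(x)=x-x^3$ with stable or gamma noise. Taking $b=\sigma=0$ and $f$ integrable recovers the main theorem of \cite{KMM}, without strict unimodality. Taking $f=0$ shows that reflection is optimal, over every time horizon, for every non-explosive diffusion with locally Lipschitz coefficients.
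\end{example}

\begin{example}[State-dependent jumps]
If all jumps are upward, then unimodality just says that $\nu_x\le\nu_y$ on $(y,\infty)$ for $x<y$. In that case (U1) holds with $\zeta=y$, and (U2) follows. This covers multiplicative noise $g(X_{t-})\dd L_t$, where $L$ is spectrally positive and stable of index in $(1,2)$, and $g$ is positive, bounded, non-decreasing and Lipschitz.

For a two-sided example, take $\nu_x(\mathrm{d}z)=g(z)f(z-x)\dd z$. Here $g\ge0$ is any bounded Lipschitz function, and $f$ is a probability density which is convex on each open half-line, such as $\frac12e^{-|r|}$. Then $f$ is unimodal at $0$, so (U1) follows as in Example~\ref{ex:additive}. Condition (U2) again follows from convexity. Assumption (A2) holds with $S_0=\emptyset$ and $\gamma(x,(r,v))=r\,\one\{v\le g(x+r)\}$, where $m=f(r)\dd r\dd v$ and $0\le v\le\sup g$.
\end{example}

\begin{example}[Point masses do not suffice in general]
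Let $b=\sigma=0$, and let all points outside $(0,1)$ be absorbing. From $x\in(0,1)$ the process jumps to $0$ at rate $r_0(x)=1-x^2$, and to $1$ at rate $r_1(x)=x(2-x)$. The hypotheses of Theorem~\ref{thm:converse} hold. Condition (U2) fails, because $r_0+r_1$ has a strict maximum at $1/2$.

Nevertheless an optimal coupling exists from every pair of points. Given $0<x<y<1$, replace $r_0$ and $r_1$ by piecewise linear functions with knots at $x$ and $y$ and the same values there. Choose them so that $r_1(0)=r_0(1)=0$ and $r_0+r_1$ is constant on $(0,x]$ and on $[y,1)$. This does not change the processes started from $x$, from $y$, or from outside $(0,1)$. The new functions $r_0$, $r_1$ and $r_0+r_1$ are monotone, so the new kernel is unimodal and Theorem~\ref{thm:main} applies.

Thus the two-point laws in Theorem~\ref{thm:converse}(iii) cannot be omitted in general. We leave open whether they can be omitted when $\sigma$ is strictly positive.
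\end{example}

\end{document}
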